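\documentclass[aps,prd,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{A Gauge-Invariant Light-Front Model for the Photon-to-Nucleon Transition Distribution Amplitudes on Their Full Support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backward Timelike Compton Scattering probes sixteen photon-to-nucleon Transition Distribution Amplitudes (TDAs). The existing light-front model gives four of them, in one support region and at zero transverse momentum transfer. We construct all sixteen, on the full support and at any transverse momentum, so that Lorentz covariance and the electromagnetic Ward identity hold exactly. We first derive, independently of any model, the form that these symmetries impose on the Mellin moments, together with a soft-photon theorem. We then complete the light-front overlap by a dispersion integral in the skewness, with no adjustable parameter. Under two stated conditions, the completion is unique for ten amplitudes, and unique up to one $D$-term for each of the other six. It applies to the wave function of the existing model whenever the nucleon is lighter than three constituent quarks. For lighter quarks it still applies in Compton kinematics, where it alters the overlap only near the corners of the central region.
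\end{abstract}

\maketitle

\section{Introduction}

Hard exclusive reactions at backward angles are expected to factorize in terms of Transition Distribution Amplitudes (TDAs), which are matrix elements of three quark fields on a light ray~\cite{PiSz05,Review}. Backward Timelike Compton Scattering (TCS) involves the sixteen leading-twist photon-to-nucleon TDAs~\cite{bTCS}. Their support consists of a central region, called ERBL, and two kinds of outer regions, called DGLAP~I and DGLAP~II. Both the scattering amplitude and the Mellin moments are integrals over all of these regions.

The available models cover one region each. Nucleon exchange combined with vector-meson dominance populates the ERBL region~\cite{bTCS}. Pasquini and Schiavi~\cite{PS} obtained the DGLAP~I region from the overlap of photon and nucleon light-front wave functions (LFWFs), for the four TDAs that survive at zero transverse momentum transfer. The scale evolution of TDAs has just been implemented, and was tested on a toy parametrization~\cite{Evol}. For pion--nucleon TDAs, complete models are built on polynomiality and on a soft-pion theorem~\cite{Spectral,Chiral,Advanced}. We are not aware of analogous constraints for the photon. Here gauge invariance is an additional issue, raised in Ref.~\cite{PiSz07} and treated for pion-to-photon TDAs in Refs.~\cite{Tiburzi,Courtoy}.

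For Generalized Parton Distributions (GPDs), an overlap in the outer region can be extended covariantly to the central one~\cite{Hwang,KMP,Chouika,Mueller}, and the same has been done for pion-to-photon TDAs~\cite{Castro}. The closest method to ours is M\"uller's~\cite{Mueller}, which uses truncated Taylor expansions at zero skewness and dispersion-like integrals. We take both ideas from there. That method continues the LFWFs in their longitudinal variable. For a real photon we find that a continuation in the transverse momenta suffices, and we show that it exists for the three-quark LFWF of Ref.~\cite{PS}.

In Sec.~\ref{sec:tcs}, we derive the model-independent constraints, Eqs.~\eqref{poly} and~\eqref{low}. In Sec.~\ref{sec:model}, we construct TDAs that satisfy them, Eq.~\eqref{main}, determine how unique they are, and apply the result to the constituent quark model. Section~\ref{sec:concl} contains our conclusions. Spinor algebra and analyticity proofs are collected in two appendices.

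\section{Backward Timelike Compton Scattering}
\label{sec:tcs}

\subsection{The Backward Kinematical Region}

We consider $\gamma(q)+N(p_N)\to\gamma^*(q')+N(p')$ at small $|u|$, with $u=(p'-q)^2$. As in Ref.~\cite{PS}, vectors are written as $(a^+,a^-,\vec a_\perp)$, with $a^\pm=a^0\pm a^3$, and $n=(0,1,\vec 0)$. We also set $a_{R,L}=a^1\pm ia^2$. The mean momentum is $P=(q+p')/2$, and the skewness is $\xi=(q^+-p'^+)/(2P^+)$. We choose the frame in which
\begin{equation}
q=(1,0,\vec 0),\qquad p'=(r,D,\vec\Delta_\perp),\qquad r=\frac{1-\xi}{1+\xi},\qquad D=m_N^2-u .
\end{equation}
Our main variable is
\begin{equation}
w=\frac1{1-r}=\frac{1+\xi}{2\xi},\qquad\text{in terms of which}\qquad z\equiv\Delta_\perp^2=rD-m_N^2=-u-\frac Dw .
\label{kin}
\end{equation}
In TCS one has $0<\xi<1$, so that $u<0$ and $w\ge D/|u|>1$. The TDAs are also defined for $-1<\xi<0$, where $w<0$ and $u<m_N^2$.

\subsection{Definition of the Photon-to-Nucleon Transition Distribution Amplitudes}

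We work to first order in the charge $e$, in the light-cone gauge for both gluons and photons. The photon helicity is fixed to $+1$, since the other value follows by reflection. For a proton, the operator is
\begin{equation}
O_h=\epsilon_{jkl}\,\big(\bar\psi_{u,j}(\lambda_1n)\chi_{h_1}\big)\big(\bar\psi_{u,k}(\lambda_2n)\chi_{h_2}\big)\big(\bar\psi_{d,l}(\lambda_3n)\chi_{h_3}\big).
\end{equation}
The spinors $\chi_{\up},\chi_\dn$ select the good components that create a quark of helicity $\pm1/2$. They correspond to the Dirac indices $3,2$ of Ref.~\cite{PS}. We write $H=h_1+h_2+h_3$. For a neutron, the two flavors are interchanged.

With $\Lambda$ the light-front helicity of the nucleon, the sixteen helicity TDAs and the nucleon Distribution Amplitude (DA) are defined by
\begin{align}
\langle p',\Lambda|O_h|\gamma\rangle&=\int dx_1dx_2\,T^\Lambda_h(x)\,e^{-i(P\cdot n)\sum_bx_b\lambda_b},\qquad x_1+x_2+x_3=2\xi,\\
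\langle p',\Lambda|O_h|0\rangle&=(p'^+)^{3/2}\,\delta_{\Lambda H}\int[dy]\,\Phi_h(y)\,e^{i(p'\cdot n)\sum_by_b\lambda_b}.
\label{DA}
\end{align}
Here $[dy]=dy_1dy_2$ on the triangle $y_b\ge0$, $\sum_by_b=1$, and $\Phi_h=0$ for $|H|=3/2$. We treat both objects as distributions acting on functions of $v_b=x_b/(2\xi)$:
\begin{equation}
T^\Lambda_h[f]=\int dx_1dx_2\,T^\Lambda_h(x)f(v),\qquad \Phi_h[f]=\int[dy]\,\Phi_h(y)f(y).
\end{equation}
The ERBL region is the triangle $v_b\ge0$. In the DGLAP~I region exactly one $x_b$ is positive, and in the DGLAP~II region exactly two are.

Covariance is simplest in a spin basis that does not refer to $n$. We therefore replace the nucleon spinor by $\overline W_\Sigma=\bar u_\Sigma(q)(\hat p'+m_N)$, where $\hat a=a_\mu\gamma^\mu$ and $\Sigma=\pm1/2$. This gives the amplitudes (see Appendix~\ref{app:conv})
\begin{equation}
M^\Sigma_h=\frac1{\sqrt r}\sum_\Lambda C_{\Sigma\Lambda}T^\Lambda_h,\qquad C=\begin{pmatrix}m_N&-\Delta_L\\ \Delta_R&m_N\end{pmatrix}.
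\label{basis}
\end{equation}
By rotational invariance about the photon direction, $M^\Sigma_h$ is proportional to $\Delta^{[\ell]}$, with $\ell=1+H-\Sigma$. Here $\Delta^{[\ell]}=\Delta_R^\ell$ for $\ell\ge0$, and $\Delta^{[\ell]}=\Delta_L^{-\ell}$ for $\ell<0$. The four amplitudes with $\ell=0$ give the TDAs studied in Ref.~\cite{PS}. At $\vec\Delta_\perp=0$,
\begin{equation}
V_{1\mathcal E},A_{1\mathcal E}=\frac{\sqrt2(1+\xi)}{m_N^2}\big(M^\up_{\up\dn\dn}\pm M^\up_{\dn\up\dn}\big),\qquad
T_{1\mathcal E},T_{2\mathcal E}=\frac{\sqrt2(1+\xi)}{m_N^2}\big(M^\up_{\dn\dn\up}\pm M^\dn_{\dn\dn\dn}\big).
\label{four}
\end{equation}

\subsection{Lorentz Covariance and Gauge Invariance}

Consider first a point-like fermion of mass $\mathsf m$, charge $Qe$ and anomalous magnetic moment $\kappa$. For $k^+=x$, the tree graph gives
\begin{align}
\langle k,s|\bar\psi(0)\chi_h|\gamma\rangle&=e\,\bar u_s(k)\Big(Q\hat\epsilon+\frac{\kappa}{2\mathsf m}\hat q\hat\epsilon\Big)\frac{\hat k-\hat q+\mathsf m}{(k-q)^2-\mathsf m^2}\chi_h=\sqrt x\;\mathcal V_{sh}(x,\vec k_\perp),\nonumber\\
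\mathcal V&=-\frac{\sqrt2\,e}{k_\perp^2+\mathsf m^2}\left[Q\begin{pmatrix}xk_R&\mathsf m\\0&(x-1)k_R\end{pmatrix}+\frac{\kappa}{2\mathsf m}\begin{pmatrix}\mathsf mk_R&\mathsf m^2\\-k_R^2&-\mathsf mk_R\end{pmatrix}\right].
\label{vertex}
\end{align}
For a quark with $\kappa=0$, this is the photon LFWF of Ref.~\cite{PS}, with antiquark helicity $-h$.

For the nucleon, with $Q=e_N$ and $\kappa=\kappa_N$, the same vertex gives the $u$-channel pole graph. The prefactor in Eq.~\eqref{DA} equals $p'^+\bar u_\Lambda(p')\chi_H$, and in the pole graph the operator carries the momentum $p'-q$. The graph is therefore $(r-1)\sqrt r\,\mathcal V_{\Lambda H}(r,\vec\Delta_\perp)\Phi_h[f]$. In the basis~\eqref{basis}, using $z+m_N^2=rD$, it becomes the Born term
\begin{equation}
B^\Sigma_h[f]=\frac{\sqrt2\,e}{w}\,\Phi_h[f]\left\{e_N\frac{\Delta_R}{D}C_{\Sigma H}+\delta_{\Sigma\up}\left[\frac{\kappa_N\Delta_R}{2m_N}\delta_{H\up}+\Big(e_N+\frac{\kappa_N}2\Big)\delta_{H\dn}\right]\right\}.
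\label{born}
\end{equation}

We now show that, for every polynomial $f$ of degree at most $N$, the exact TDAs obey
\begin{equation}
M^\Sigma_h[f]=B^\Sigma_h[f]+\Delta^{[\ell]}\sum_{j=-\nu}^{N}c_j(u)\,w^j,\qquad
\nu=\begin{cases}1&\text{if }\Sigma=\,\up\text{ and }|H|=1/2,\\0&\text{otherwise}.\end{cases}
\label{poly}
\end{equation}
Six amplitudes have $\nu=1$ and ten have $\nu=0$.

Since $\sum_bv_b=1$, we may take $f$ homogeneous of degree $N$. Then $w^{-N}M^\Sigma_h[f]=\epsilon_\mu\mathcal M^\mu$ is the matrix element of the local operator $O_f=f(2i\partial_\lambda)O_h|_{\lambda=0}$, whose derivatives are covariant in a general gauge. This operator has charge $e_N$, so its Ward identity reads
\begin{equation}
q_\mu\mathcal M^\mu=-e\,e_N\langle p',\Sigma|O_f|0\rangle=e\,e_N(-r)^{N+1}C_{\Sigma H}\Phi_h[f].
\label{ward}
\end{equation}

Let $\vec a=\vec\Delta_\perp/D$, and apply the Lorentz transformation
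\begin{equation}
(k^+,k^-,\vec k_\perp)\to(k^+-2\vec k_\perp\!\cdot\vec a+k^-a^2,\;k^-,\;\vec k_\perp-k^-\vec a).
\end{equation}
It leaves $q$ and $\bar u_\Sigma(q)$ unchanged, and takes $p'$ to $(m_N^2/D,D,\vec0)$. The external states then depend only on $u$. All the dependence on $\vec\Delta_\perp$ has moved to
\begin{equation}
n\to(a^2,1,-\vec a),\quad \chi_\up\to(0,0,1,a_R)^\top,\quad \chi_\dn\to(-a_L,1,0,0)^\top,\quad \epsilon\to\epsilon_0+\sqrt2\,a_R\,q,
\end{equation}
where $\epsilon_0$ is a constant vector. The operator contains $N$ vectors $n$ and three spinors $\chi$. Hence $\epsilon_0\cdot\mathcal M$ is a polynomial in $(\Delta_R,\Delta_L)$ of degrees at most
\begin{equation}
\big(N+\tfrac32+H,\;N+\tfrac32-H\big).
\label{deg}
\end{equation}

The $q$ term of $\epsilon$ is given by Eq.~\eqref{ward}. Subtracting the charge term of $w^{-N}B$ from it leaves
\begin{equation}
\sqrt2\,e\,e_N\frac{\Delta_R}DC_{\Sigma H}\Phi_h[f]\,\big[(-r)^{N+1}-(1-r)^{N+1}\big].
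\end{equation}
The bracket has degree $N$ in $r$, and $r=(m_N^2+\Delta_R\Delta_L)/D$ has degrees $(1,1)$. This expression therefore respects the bound~\eqref{deg}. So do the remaining terms of $w^{-N}B$, whose degrees are $(N+2,N+1)$ for $H=\,\up$ and $(N+1,N+1)$ for $H=\,\dn$.

It follows that $w^{-N}(M-B)$ is $\Delta^{[\ell]}$ times a polynomial in $r$ of degree at most
\begin{equation}
N+\min\big\{\tfrac32+H-\max(\ell,0),\;\tfrac32-H-\max(-\ell,0)\big\}=N+\nu .
\end{equation}
Substituting $r=1-1/w$ proves Eq.~\eqref{poly}. Conversely, the coefficients of the monomials allowed by Eq.~\eqref{deg} are the independent Lorentz components of $O_f$. Thus Eq.~\eqref{poly} is all that the two symmetries require at fixed $u$.

In nine amplitudes, the charge term of $B$ contains the power $w^{-\nu-1}$, which the sum in Eq.~\eqref{poly} cannot produce. For the proton, the moments thus exceed the degree bound~\eqref{deg}, by a term that is fixed by the DA.

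\subsection{The Soft-Photon Limit}

Let $\xi\to-1$ at fixed $\vec\Delta_\perp$. In a frame where $p'$ and $n$ are held fixed, $q$ vanishes as $1/r$ with fixed direction and polarization. We follow Low's argument~\cite{Low}, with its usual assumption that the nucleon pole is the only singularity of $\mathcal M^\mu$ near $q=0$. The related process $p\to e^+\gamma$, mediated by a local three-quark operator, was studied in Ref.~\cite{Soni}.

Write $\langle k|O_f|0\rangle=\bar u(k)\,U(k)$, where $U(k)\propto(k\cdot n)^{N+1}\chi_H$ by Eq.~\eqref{DA}. Contracting the pole graph with $q_\mu$ gives $-ee_N\bar u(p')U(p'-q)$, whereas the Ward identity requires $-ee_N\bar u(p')U(p')$. The difference is $q\cdot n$ times a polynomial. It is supplied by a contact term proportional to $n^\mu$, which drops out because $\epsilon\cdot n=0$.

The rest of $\mathcal M^\mu$ is regular at $q=0$ and orthogonal to $q$ for every light-like $q$. It therefore vanishes at $q=0$. In the frame $p'^+=1$, the matrix element of $O_f$ is $r^{-3/2}(w-1)^{-N}T[f]$, so $r^{-3/2}T[f]$ differs from its Born value by $O(1/r)$. Equivalently,
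\begin{equation}
M^\Sigma_h[f]=B^\Sigma_h[f]+O(r^0),\qquad r\to\infty ,
\label{low}
\end{equation}
for every polynomial $f$. The terms of order $r^2$ and $r$ in all sixteen amplitudes are thus fixed by $e_N$, $\kappa_N$ and the leading-twist DA. At $\vec\Delta_\perp=0$, up to corrections of order $1+\xi$,
\begin{equation}
V_{1\mathcal E}[f],A_{1\mathcal E}[f]=g_B\big(\Phi_{\up\dn\dn}\pm\Phi_{\dn\up\dn}\big)[f],\qquad T_{1\mathcal E}[f]=T_{2\mathcal E}[f]=g_B\,\Phi_{\dn\dn\up}[f],\qquad g_B=\frac{4\xi e}{m_N^2}\Big(e_N+\frac{\kappa_N}2\Big).
\label{lowfour}
\end{equation}

\section{Modeling Photon-to-Nucleon Transition Distribution Amplitudes}
\label{sec:model}

\subsection{The Light-Front Overlap at Nonzero Transverse Momentum}

Let $\Psi^\Lambda_h(y,k)$ be the complex conjugate of the three-quark LFWF, with relative transverse momenta $\vec k_b$ that sum to zero. We include the color factor in its normalization, so that $\Phi_h=\int[d^2k]\,\Psi^H_h$.

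In the model of Ref.~\cite{PS}, the photon splits into a pair of quarks of mass $m$. One field of $O_h$, labeled $b$, annihilates the antiquark. The spectator quark enters the nucleon, together with the two quarks created by the other fields. The spectator has $k^+=ry_b$ and transverse momentum $\vec k_b+y_b\vec\Delta_\perp$. Relative to Eq.~\eqref{DA}, field $b$ acquires the factor~\eqref{vertex}, with the quark charge $Q=e_b$, and the phase $e^{-i\lambda_bq\cdot n}$. Hence
\begin{align}
T^\Lambda_{h,\rm ov}[f]&=r^{3/2}\sum_{b=1}^3\int[dy]\,K^\Lambda_{h,b}\,f\big(v^b(w)\big),\qquad v^b_j(w)=w\,\delta_{jb}+(1-w)\,y_j,\label{overlap}\\
K^\Lambda_{h,b}&=\sum_s\int[d^2k]\;\Psi^\Lambda_{h|h_b\to s}(y,k)\;\mathcal V_{sh_b}\big(ry_b,\vec k_b+y_b\vec\Delta_\perp\big).
\label{K}
\end{align}
The point $v^b(w)$ has $x_j=-(1-\xi)y_j$ for $j\ne b$. It lies in the DGLAP~I region if $ry_b<1$, which is always the case for $\xi>0$. Otherwise it lies in the ERBL triangle. At $\vec\Delta_\perp=0$ and $\xi>0$, Eq.~\eqref{overlap} is the overlap considered in Ref.~\cite{PS}.

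The photon LFWF is linear in its momentum fraction, so $K$ is linear in $r$. Dropping the helicity labels, we can write
\begin{equation}
r\sum_\Lambda C_{\Sigma\Lambda}K^\Lambda_{h,b}=\Delta^{[\ell]}\,G_b(y,w),\qquad G_b=r\,g_0(y,z)+r^2g_1(y,z),
\label{G}
\end{equation}
with $r$ and $z$ given by Eq.~\eqref{kin}. At fixed $u$ and $y$, analyticity in the skewness is therefore analyticity in $\Delta_\perp^2$.

We make two assumptions on the transverse dependence of the LFWF. No smoothness in $y$ is needed.
\begin{itemize}
\item[(a)] For real $k$, the function $\Psi(y,\zeta k)$ is holomorphic in $\operatorname{Re}\zeta>0$. Moreover, $|\Psi(y,\zeta k)|\le(\cos\arg\zeta)^{-\alpha}\,\Psi_{\max}(y,|\zeta|k)$ for some $\alpha$, with $\Psi_{\max}$ integrable over $[dy][d^2k]$.
\item[(b)] When $\vec k_b$ is shifted by a complex vector $\vec\eta$, and each of the other two momenta by $-\vec\eta/2$, the LFWF is holomorphic for $|\!\operatorname{Im}\vec\eta\,|<\mu_b(y)$. The integral $\int[d^2k]\,|\Psi|$ is locally bounded in $\vec\eta$.
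\end{itemize}
In Appendix~\ref{app:an}, we prove that $g_0$ and $g_1$ are then holomorphic in the plane cut along $z\le-z_b$, and that
\begin{equation}
G_b(y,w)=G_b(y,\infty)+\int d\tau\,\frac{\rho_b(y,\tau)}{w-\tau},\qquad \rho_b=\frac{G_b(y,\tau-i0)-G_b(y,\tau+i0)}{2\pi i}.
\label{disp}
\end{equation}
The spectral density $\rho_b$ is a distribution in $\tau$, supported in $0\le\tau\le w_b$, where
\begin{equation}
w_b=\frac{m_N^2-u}{z_b-u},\qquad z_b=\frac{\big(m+\mu_b(y)\big)^2}{y_b^2}.
\label{thr}
\end{equation}
Until Sec.~\ref{sec:cqm}, we also impose a stability condition.
\begin{itemize}
\item[(c)] On the support of $\Psi$, $z_b\ge z_*$ for some constant $z_*>m_N^2$. In particular, $w_b<1$.
\end{itemize}

The overlap alone is not covariant. For $|H|=3/2$ and $f=1$, Eq.~\eqref{poly} requires $\sum_b\int[dy]\,G_b$ to be independent of $w$. This function is holomorphic at $w=1$ and vanishes there, because of the factor $r$ in Eq.~\eqref{G}. It can be constant only if it vanishes identically.

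\subsection{Structure of the Transition Distribution Amplitudes}

Our model for the sixteen TDAs is
\begin{equation}
M^\Sigma_h[f]=B^\Sigma_h[f]+\Delta^{[\ell]}\sum_{b=1}^3\int[dy]\left\{G_b(y,w)\,f\big(v^b(w)\big)-\int d\tau\,\frac{\rho_b(y,\tau)}{w-\tau}\,f\big(v^b(\tau)\big)\right\}.
\label{main}
\end{equation}
The first term in braces is the overlap. The second is determined by the same LFWF, and so is the DA in $B$. The only further inputs are the mass, charge and magnetic moment of the nucleon. Physical values of $w$ lie outside $[0,1]$, so the denominator never vanishes. The following properties hold for all physical $\xi\ne0$ and $u$.

\begin{itemize}
\item[1.] \emph{The model equals the overlap in the DGLAP~I region, and has the correct support.} For $0\le\tau<1$, the point $v^b(\tau)$ is a convex combination of $y$ and a vertex of the ERBL triangle. The spectral term and the Born term thus lie in that triangle. Nothing lies in the DGLAP~II region. For $\xi>0$, the ERBL part is explicitly
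\begin{equation}
M^\Sigma_h(x)=B^\Sigma_h(x)-\frac{\Delta^{[\ell]}}{(2\xi)^2}\sum_b\int\frac{d\tau}{(1-\tau)^2}\,\frac{\rho_b(y,\tau)}{w-\tau}\bigg|_{y_j=(v_j-\tau\delta_{jb})/(1-\tau)},
\end{equation}
understood as a distribution, with $\rho_b=0$ for $y$ outside the triangle.

\item[2.] \emph{The model is Lorentz covariant and gauge invariant.} By Eq.~\eqref{disp}, the braces in Eq.~\eqref{main} equal
\begin{equation}
G_b(y,\infty)\,f\big(v^b(w)\big)+\int d\tau\,\rho_b(y,\tau)\,\frac{f\big(v^b(w)\big)-f\big(v^b(\tau)\big)}{w-\tau}.
\end{equation}
Since $v^b$ is linear in its argument, this is a polynomial in $w$ whose degree does not exceed that of $f$. Equation~\eqref{poly} therefore holds for all moments of all sixteen amplitudes.

\item[3.] \emph{All Mellin moments follow from the overlap near $\xi=0$.} At fixed $u<0$, the Born term and the spectral term are both $O(1/w)$, so
\begin{equation}
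M^\Sigma_h[f]-M^\Sigma_{h,\rm ov}[f]\to0\qquad\text{as }\xi\to0^+ .
\label{reg}
\end{equation}
The spectral term is $O(1/w)$ for any $u$. The polynomial found in item 2 is thus the polynomial part, denoted by $[\dots]_+$, of the expansion of the overlap at $w=\infty$:
\begin{equation}
M^\Sigma_h[f]=B^\Sigma_h[f]+\Delta^{[\ell]}\bigg[\sum_b\int[dy]\,G_b(y,w)\,f\big(v^b(w)\big)\bigg]_+ .
\label{moments}
\end{equation}
For $u<0$, this requires only finitely many derivatives of the integrals~\eqref{K} at real transverse momentum.

\item[4.] \emph{The model obeys the soft-photon theorem.} The coefficients of $[\dots]_+$ are polynomials in $D$, multiplied by derivatives of $g_0$ and $g_1$ at $z=-u$. In the soft limit, $w\to0$ and $u\to m_N^2$. By (c), the point $z=-m_N^2$ lies inside the domain of holomorphy, so the coefficients stay bounded. This is Eq.~\eqref{low}.

\item[5.] \emph{The completion is unique up to six $D$-terms.} Let $M'$ be another set of amplitudes that obeys Eq.~\eqref{poly} with the same DA. Suppose that it agrees with the overlap outside the ERBL triangle, and that it satisfies Eq.~\eqref{reg} for polynomial $f$. At fixed $u<0$, the difference $(M'-M)[f]/\Delta^{[\ell]}$ has the form $\sum_{j\ge-\nu}c_jw^j$ and tends to zero as $w\to\infty$. Only $c_{-1}$ can survive. A distribution with compact support is determined by its moments, so
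\begin{equation}
M'^{\,\Sigma}_h-M^\Sigma_h=\nu\,\frac{\Delta^{[\ell]}}{w}\,Z_h(v;u),
\label{uniq}
\end{equation}
where $Z_h$ is a distribution on the triangle that does not depend on $\xi$.
\end{itemize}

The ten amplitudes with $\nu=0$ are therefore completely fixed. They include the combination $T_{1\mathcal E}-T_{2\mathcal E}$. The other six include $V_{1\mathcal E}$, $A_{1\mathcal E}$ and $T_{1\mathcal E}+T_{2\mathcal E}$. Their ambiguity is the analogue of the $D$-term of GPDs~\cite{PW}, and has the same form as the $\kappa_N$ term of Eq.~\eqref{born}. The two conditions behind this statement are model assumptions. They are an empty DGLAP~II region, as in Ref.~\cite{PS}, and Eq.~\eqref{reg}, which says that the ERBL triangle carries no weight when it shrinks to a point.

As an illustration, take $\ell=0$, $g_1=0$ and $g_0=1/(\sigma+z)$, with $\sigma>m_N^2$. Then $\rho_b$ is concentrated at $\tau=D/(\sigma-u)$, and the braces in Eq.~\eqref{main} become
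\begin{equation}
\frac{(w-1)\,f\big(v^b(w)\big)+(1-\tau)\,f\big(v^b(\tau)\big)}{(\sigma-u)(w-\tau)} .
\end{equation}
For $f=1$ this is $1/(\sigma-u)$, independent of $\xi$. At $\vec\Delta_\perp=0$, the ERBL region holds the fraction $(1-m_N^2/\sigma)\,2\xi/(1+\xi)$ of this moment.

\subsection{Results for the Constituent Quark Model}
\label{sec:cqm}

The LFWF used in Ref.~\cite{PS} comes from Refs.~\cite{BPT,PCB,Schlumpf}. It is an SU(6) state, rotated by three Melosh matrices and multiplied by
\begin{equation}
\tilde\psi\propto\sqrt{\frac{\omega_1\omega_2\omega_3}{M_0\,y_1y_2y_3}}\;\frac1{(M_0^2+\tilde\beta^2)^{\tilde\gamma}},\qquad M_0^2=\sum_j\frac{m^2+k_j^2}{y_j},\qquad\tilde\gamma=3.5 .
\label{cqm}
\end{equation}
Here $\omega_j$ is the free-quark energy.\footnote{The expression printed for this energy in Ref.~\cite{PS} has the dimension of a squared mass. We use the energy in the three-quark rest frame, Eq.~\eqref{omega}.} In Appendix~\ref{app:an}, we show that this LFWF satisfies (a) and (b), with $\mu_b=m\sqrt{1+3y_b^2}$. Hence
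\begin{equation}
\sqrt{z_b}=\frac m{y_b}\Big(1+\sqrt{1+3y_b^2}\Big)\ge3m .
\end{equation}
Properties 1--5 thus hold for this LFWF whenever $3m>m_N$.

The value $m=0.263$~GeV used in Ref.~\cite{PS} is below this threshold. In that case, $z_b>m_N^2$ only for
\begin{equation}
y_b<y_*=\frac{2mm_N}{m_N^2-3m^2}\simeq0.73 .
\end{equation}
In TCS kinematics, Eq.~\eqref{main} can nevertheless be used as it stands. Indeed, for $\xi>0$ we have $w_b\le D/(9m^2-u)<D/|u|\le w$, and the proofs of properties 2 and 3 are unchanged.

The only new feature is the range $1\le\tau\le w_b$, which occurs for $y_b\ge y_*$. There, $v^b(\tau)$ coincides with the overlap point $v^b(w)$ for the rescaled fractions $y_j(\tau-1)/(w-1)$, $j\neq b$. This point has a spectator fraction larger than $y_b$, and lies in the DGLAP~I region. The TDAs therefore keep the correct support, covariance and gauge invariance. In the DGLAP~I region they equal the overlap, except where the two negative fractions satisfy $|x_j+x_k|\le(1-y_*)(1-\xi)$. For this quark mass, we have not established the construction at $\xi<0$. Cutting the LFWF off below $y_*$ restores (c), and with it all five properties.

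For either mass range, Eq.~\eqref{moments} with $f=1$ gives the $(0,0,0)$ Mellin moments. For the four amplitudes in Eq.~\eqref{four},
\begin{equation}
M^\Sigma_h[1]=B^\Sigma_h[1]+\sum_{b,\Lambda}\int[dy]\;C_{\Sigma\Lambda}K^\Lambda_{h,b}\,\bigg|_{r=1,\ \Delta_\perp^2=-u}.
\end{equation}
The complete moments in exactly backward kinematics are thus given by the overlap at zero skewness and at the nonzero transverse momentum $\Delta_\perp^2=2\xi m_N^2/(1-\xi)$. The moments tabulated in Ref.~\cite{PS} are instead integrals over the DGLAP~I region alone.

The Born term is of comparable size. In the usual normalization, $|\Phi_{\up\dn\dn}[1]+\Phi_{\dn\up\dn}[1]|=f_N/2$. By Eq.~\eqref{lowfour}, its contribution to $V_{1\mathcal E}^{(0,0,0)}$ has modulus $2\xi e(1+\kappa_p/2)f_N/m_N^2$. For $\xi=0.1$, $e=0.303$, $\kappa_p=1.79$ and $f_N=5.0\times10^{-3}$~GeV$^2$~\cite{bTCS}, this is $0.65\times10^{-3}$. The DGLAP~I value reported in Ref.~\cite{PS} is $-2.3\times10^{-3}$.

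\section{Conclusions}
\label{sec:concl}

Lorentz covariance and gauge invariance restrict the moments of the photon-to-nucleon TDAs to the form~\eqref{poly}. In the soft-photon limit, all sixteen TDAs reduce to the nucleon DA through Eq.~\eqref{low}. Equation~\eqref{main} extends the light-front model of Ref.~\cite{PS} to sixteen amplitudes, to the full support and to any transverse momentum, while satisfying both constraints. Scale evolution acts on $f$ by a linear map that is independent of $\xi$ and does not raise its degree. It therefore preserves both constraints, and the model is a consistent initial condition for the evolution equations of Ref.~\cite{Evol}.

Several questions remain open. The DGLAP~II region is empty at the model scale by assumption. The six $D$-terms in Eq.~\eqref{uniq}, which we set to zero, require further dynamical input. For $3m\le m_N$, the overlap is altered near the corners of the ERBL triangle. Finally, we have not evaluated the model numerically, and the factorization of backward TCS is still a hypothesis.

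\appendix

\section{Conventions for Light-Front Dynamics}
\label{app:conv}

In the chiral representation of Ref.~\cite{PS},
\begin{equation}
\hat k=\begin{pmatrix}0&0&k^+&k_L\\0&0&k_R&k^-\\k^-&-k_L&0&0\\-k_R&k^+&0&0\end{pmatrix},\qquad
\begin{aligned}\bar u_\up(k)&=(\mathsf m,0,k^+,k_L)/\sqrt{k^+},&\chi_\up&=(0,0,1,0)^\top,\\ \bar u_\dn(k)&=(-k_R,k^+,0,\mathsf m)/\sqrt{k^+},\quad&\chi_\dn&=(0,1,0,0)^\top,\end{aligned}
\end{equation}
and the photon polarization vector is purely transverse, with $\vec\epsilon_\perp=-(1,i)/\sqrt2$. Setting $S=\hat k-\hat q+\mathsf m$, one finds
\begin{equation}
\begin{aligned}
\hat\epsilon S\chi_\up&=\sqrt2\,(0,0,k_R,0)^\top,\qquad&\hat\epsilon S\chi_\dn&=\sqrt2\,(1-x,0,\mathsf m,0)^\top,\\
\hat q\hat\epsilon S\chi_\up&=\sqrt2\,(k_R,0,0,0)^\top,&\hat q\hat\epsilon S\chi_\dn&=\sqrt2\,(\mathsf m,0,0,0)^\top.
\end{aligned}
\end{equation}
Together with $(k-q)^2-\mathsf m^2=-(k_\perp^2+\mathsf m^2)/x$, these give Eq.~\eqref{vertex}. The spinors $\overline W_\up=(D,-\Delta_L,m_N,0)$ and $\overline W_\dn=(\Delta_R,m_N,0,D)$ equal $r^{-1/2}\sum_\Lambda C_{\Sigma\Lambda}\bar u_\Lambda(p')$, which is Eq.~\eqref{basis}.

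The reflection of the second axis acts on the spinors as $\up\,\to\,\dn$ and $\dn\,\to-\!\up$. It reverses the photon helicity with a factor $-1$. The amplitude $T^{\up,-1}_{333}$ of Ref.~\cite{PS} is therefore $-T^\dn_{\dn\dn\dn}$ at $\vec\Delta_\perp=0$. Inserting this in the definitions of that reference, with $P^+=1/(1+\xi)$, gives Eq.~\eqref{four}.

\section{Analyticity of the Overlap}
\label{app:an}

\subsection{The Dispersion Relation}

We fix $y$ and $b$, and let $K$ stand for either coefficient of the linear function of $r$ in Eq.~\eqref{K}.

The first step is a complex dilation, a device borrowed from spectral theory~\cite{AC}. For $\vec\Delta_\perp=(\zeta,0)$ with $\zeta>0$, we rescale $k\to\zeta k$ and obtain
\begin{equation}
K=\zeta^4\sum_s\int[d^2k]\;\Psi(y,\zeta k)\,\mathcal V\big(\zeta\,[\vec k_b+(y_b,0)]\big).
\end{equation}
For $\zeta=|\zeta|e^{i\theta}$ with $|\theta|<\pi/2$, and any real $\vec l$, one has $|m^2+\zeta^2l^2|\ge\cos\theta\,(m^2+|\zeta|^2l^2)$. The photon factor is thus bounded by a constant times $1/\cos\theta$. By (a), $K$ is holomorphic in $\operatorname{Re}\zeta>0$, and $|K|\le c(y)(\cos\theta)^{-\alpha-1}$. Here and below, $c(y)$ denotes an integrable function. Since $z=\zeta^2$, the functions $g_0,g_1$ are holomorphic outside $(-\infty,0]$. Using $1/\cos\theta\le2|z|/|\!\operatorname{Im}z|$, we get, for some integer $\alpha'$,
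\begin{equation}
|g_{0,1}(y,z)|\le c(y)\big(1+|z|+1/|\!\operatorname{Im}z|\big)^{\alpha'}.
\label{tempered}
\end{equation}

The second step is a translation. In Eq.~\eqref{K}, we shift the integration variables as in (b), with $\vec\eta=-\mu_by_b\vec\Delta_\perp/(m+\mu_b)$. The argument of the photon LFWF becomes $\vec k_b+my_b\vec\Delta_\perp/(m+\mu_b)$. This LFWF is holomorphic and bounded when the imaginary part of its argument stays below $m$. Both factors are therefore holomorphic for $|\!\operatorname{Im}\vec\Delta_\perp|<\sqrt{z_b}$. A function that is holomorphic at $\vec\Delta_\perp=0$ and has azimuthal dependence $e^{i\ell\varphi}$ equals $\Delta^{[\ell]}$ times a holomorphic function of $z$. Hence $g_0,g_1$ are also holomorphic near $(-z_b,0]$.

The bound by an integrable function of $y$ extends to this real interval. For a disc with real diameter $[z_1,z_2]$ in the domain of holomorphy, it suffices to apply the maximum principle to $(z-z_1)^{\alpha'}(z-z_2)^{\alpha'}g_{0,1}$. This justifies expanding under the $y$ integral in Sec.~\ref{sec:model}.

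The map $z=-u-D/w$ sends $(0,w_b]$ to the cut, and $w=\infty$ to $z=-u$. Thus $G_b$ is holomorphic on the Riemann sphere outside $[0,w_b]$. By Eq.~\eqref{tempered}, it is bounded near that segment by $c(y)$ times a power of $1/|\!\operatorname{Im}w|$. A function with such a bound has boundary values in the sense of distributions, and it continues across the real axis wherever the two boundary values agree (Ref.~\cite{Hor}, Theorems 3.1.11 and 3.1.12). Subtracting the Cauchy integral of the jump $\rho_b$ leaves a bounded entire function, which is a constant. This proves Eq.~\eqref{disp}. The order of $\rho_b$ is bounded uniformly in $y$, and its size is controlled by $c(y)$, so Eq.~\eqref{main} is well defined for smooth $f$.

\subsection{The Constituent-Quark Wave Function}

The entries of the $j$-th Melosh matrix are $m+y_jM_0$ and the components of $\vec k_j$, divided by $\sqrt{N_j}$. We have
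\begin{equation}
\Omega_j\equiv2M_0\omega_j=y_jM_0^2+\frac{m^2+k_j^2}{y_j},\qquad N_j=(m+y_jM_0)^2+k_j^2=y_j(\Omega_j+2mM_0).
\label{omega}
\end{equation}
The LFWF can be singular only where $M_0^2$, $M_0^2+\tilde\beta^2$, $\Omega_j$ or $N_j$ vanishes.

To check (a), let $k\to\zeta k$. Each of these quantities is then a sum of terms whose phases lie between $0$ and $2\theta$. The modulus of such a sum is at least $\cos\theta$ times the sum of the moduli. Each quantity therefore stays in a half-plane, and its modulus lies between $\cos^2\theta$ and $1$ times its value at $|\zeta|k$. For real momenta, the Melosh entries are bounded by one, and $\omega_j\le M_0$. We can thus take
\begin{equation}
\Psi_{\max}\propto(y_1y_2y_3)^{-1/2}(9m^2+X)^{1/2-\tilde\gamma},\qquad X=\sum_jk_j^2/y_j ,
\end{equation}
where we used $M_0^2\ge9m^2+X$. The transverse measure is proportional to $y_1y_2y_3\,X\,dX$, so $\Psi_{\max}$ is integrable for $\tilde\gamma>5/2$.

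To check (b), let $\eta=|\!\operatorname{Im}\vec\eta\,|<2m$, and evaluate $X$ at the real parts of the momenta. The two quarks other than $b$ satisfy $1/y_j+1/y_k\ge4/(1-y_b)$. It follows that
\begin{equation}
\operatorname{Re}M_0^2\ge X+\frac{m^2(1+3y_b)-\eta^2}{y_b(1-y_b)},\qquad
\operatorname{Re}\Omega_b\ge y_bX+\frac{m^2(1+3y_b^2)-\eta^2}{y_b(1-y_b)},
\end{equation}
and that $\operatorname{Re}\Omega_j\ge y_j\operatorname{Re}M_0^2$ for $j\ne b$. For $\eta<m\sqrt{1+3y_b^2}$, all these real parts are positive and grow linearly with $X$. By Eq.~\eqref{omega}, the same holds for $\operatorname{Re}N_j$. The LFWF is then holomorphic and decreases as it does for real momenta, which proves (b) with $\mu_b=m\sqrt{1+3y_b^2}$.

\end{document}
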